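# A short proof of the Pfaffian empty-interval formula for coalescing particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Śniady proved that, for any coalescing skip-free process, the probability that $n$ given intervals contain no basin wall is the Pfaffian of the pairwise meeting probabilities of their endpoints. We give a self-contained one-page proof in the same generality. It rests on two observations. An alternating function has the same expectation for coalescing particles as for independent ones. On ordered points, the indicator $\mathbf 1\{y=z\}$ equals $1-\operatorname{sgn}(z-y)$, which is a constant plus an alternating function.

## 1. The theorem

Let $S$ be a linearly ordered measurable space in which $\{(y,z):y<z\}$ is measurable, for example $\mathbb Z$ or $\mathbb R$. We write $\operatorname{sgn}(z-y)=1,0,-1$ according as $y<z$, $y=z$, $y>z$. Time runs over $\{0,1,\dots,T\}$ or $[0,T]$. Two paths *meet* if they have the same position at some time, possibly time $0$.

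A single particle moves as a Markov process on $S$, which may be inhomogeneous in both space and time. As in [S1, S2], we make the Karlin–McGregor assumptions.

* **(M) Strong Markov property.** For finitely many independent copies of the process, the first time at which two of them meet is a stopping time. Given the past up to that time, they continue as independent copies started from their current space-time positions.
* **(O) Skip-free property.** Two independent copies cannot change order without first meeting.

The *coalescing system* starts with a particle at every site. Its defining properties are the following.

* **(C1)** Any finitely many of its particles move as independent copies of the process, up to and including the first time at which two of those particles meet.
* **(C2)** Particles that have met stay together.

A *basin* is the set of all starting sites whose particles occupy one given position at time $T$. The coalescing system preserves order, so basins are intervals. A *wall* is a boundary between basins. Thus "no wall in $(a,b)$" is the event that the particles from $a$ and $b$ are together at time $T$. (Section 5 comments on walls lying exactly at an endpoint.)

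**Theorem 1** (Śniady [S1, Theorem 1.1])**.** *Let $a_1<b_1\le a_2<\dots\le a_n<b_n$ be starting sites, and call them $x_1\le\dots\le x_{2n}$. Let $A$ be the antisymmetric matrix in which $A_{kl}$, for $k<l$, is the probability that independent copies started at $x_k$ and $x_l$ cross or meet by time $T$. Then*
$$\mathbb P\big(\text{no wall in any }(a_i,b_i)\big)=\operatorname{Pf}A .$$

**Notation.** Given starting sites $x_1,x_2,\dots$, with repetitions allowed, $Y_k$ is the position at time $T$ of the coalescing particle from $x_k$. Likewise $X_1,X_2,\dots$ are the positions at time $T$ of independent copies started from the same sites.

## 2. Earlier proofs, and what is new

Two methods of proof are known to me.

*Differential equations.* For Brownian motion, the formula is the case $g=0$ of a theorem of Tribe and Zaboronski on annihilating particles [TZ, Theorem 3]. They show that both sides solve the same hierarchy of heat equations, match the boundary values by induction on $n$, and invoke uniqueness. Garrod, Poplavskyi, Tribe and Zaboronski [GPTZ] apply this method to continuous-time walks on $\mathbb Z$ with site-dependent rates. Povolotsky, Tribe and Zaboronski [PTZ] use it on the ring. These are the shortest earlier proofs. They work with particular time-homogeneous generators and do not give Theorem 1 in full.

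*Ghost particles.* The general statement is due to Śniady [S1]. He converts coalescence into annihilation by a parity labelling, and then quotes a Pfaffian formula for total annihilation from [S2]. That formula comes from summing, over the positions of "ghost pairs", a determinant whose entries contain formal variables. The determinant formula is proved by a sign-reversing involution on space-time graphs. It is carried over to continuous processes by a transfer scheme of Śniady and Urbán [SU].

**What is new** is the proof of Theorem 1 given below. It goes through the following statement, which I have not found in the literature. The statement uses neither the order on $S$ nor assumption (O).

**Theorem 2** (expectation commutes with the Pfaffian)**.** *Assume (M), (C1) and (C2). Let $B$ be a constant antisymmetric $2n\times2n$ matrix. Let $K:S^2\to\mathbb R$ be bounded and measurable, with $K(y,z)=-K(z,y)$. Then, for any starting sites $x_1,\dots,x_{2n}$,*
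$$\mathbb E\operatorname{Pf}\big(B_{kl}+K(Y_k,Y_l)\big)=\operatorname{Pf}\big(B_{kl}+\mathbb E\,K(Y_k,Y_l)\big).$$

The proof treats discrete and continuous processes at once. It needs no annihilating system, ghosts, discretization, generator or uniqueness theorem. It has no induction over collisions either, because no group of particles is followed beyond its first meeting.

The ingredients are classical. The lemma below is the reflection argument of Karlin and McGregor [KM], and we prove it in full. Integrating the Pfaffian of an antisymmetric kernel term by term is de Bruijn's device [dB]. For ordered skip-free particles, the case $B=0$, $K(y,z)=\operatorname{sgn}(z-y)$ of Theorem 2 is the known Pfaffian for the probability of *no* collision (see [St]). Derrida, Hakim and Pasquier [DHP] expanded other coalescence probabilities in these no-collision Pfaffians.

## 3. The proof

Recall that for an antisymmetric $2n\times 2n$ matrix $M$,
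$$\operatorname{Pf}M=\sum_\pi\operatorname{sgn}(\pi)\,M_{k_1l_1}\cdots M_{k_nl_n}.\tag{1}$$
The sum is over the partitions $\pi$ of $\{1,\dots,2n\}$ into pairs $k_i<l_i$, and $\operatorname{sgn}(\pi)$ is the sign of the permutation $(k_1,l_1,\dots,k_n,l_n)$. The empty Pfaffian is $1$.

The only fact we quote is the textbook identity $\operatorname{Pf}(CMC^{\mathsf T})=\det C\cdot\operatorname{Pf}M$ (see [St, §2]). By this identity, exchanging two rows and the corresponding columns changes the sign of the Pfaffian. Subtracting one row and column from another leaves it unchanged.

Call $f:S^m\to\mathbb R$ *alternating* if exchanging two arguments changes its sign. Such a function vanishes whenever two arguments are equal.

**Lemma.** *If $f$ is bounded, measurable and alternating, then*
$$\mathbb E f(Y_1,\dots,Y_m)=\mathbb E f(X_1,\dots,X_m).$$

*Proof.* By (C1), the event that no two of the $m$ paths meet contributes equally to the two sides. We show that its complement contributes zero to each.

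On the left, two particles that have met are together at time $T$ by (C2), so $f$ vanishes.

On the right, condition on the past up to the first meeting. Let $k<l$ be a pair meeting at that time, the lexicographically first if there are several. By (M), the conditional law of $(X_1,\dots,X_m)$ is a product measure whose $k$-th and $l$-th factors are equal. Exchanging these two coordinates preserves the law and changes the sign of $f$. Hence the conditional mean of $f$ is zero. ∎

**Proof of Theorem 2.** Put $F(y)=\operatorname{Pf}\big(B_{kl}+K(y_k,y_l)\big)$. Multiply out the products in (1), and collect the terms according to the set $I$ of indices that occur in factors $K$. This gives
$$F(y)=\sum_{|I|\text{ even}}\varepsilon_I\,\operatorname{Pf}(B_{kl})_{k,l\notin I}\;\operatorname{Pf}\big(K(y_k,y_l)\big)_{k,l\in I},\tag{2}$$
where $\varepsilon_I$ is the sign of the permutation that lists $I$ and then its complement, each in increasing order.

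The term indexed by $I$ depends only on $(y_k)_{k\in I}$. It is alternating in these variables, because exchanging two of them exchanges two rows and the corresponding columns. Applying the Lemma to each term, with the particles indexed by $I$, gives $\mathbb EF(Y)=\mathbb EF(X)$. Therefore
$$\mathbb EF(Y)=\mathbb EF(X)=\operatorname{Pf}\big(B_{kl}+\mathbb EK(X_k,X_l)\big)=\operatorname{Pf}\big(B_{kl}+\mathbb EK(Y_k,Y_l)\big).$$
The middle equality holds because the factors of each product in (1) involve disjoint pairs of the independent variables $X_k$. The last equality is the Lemma for $f=K$. ∎

**Proof of Theorem 1.** By (O), (C1) and (C2), we have $Y_1\le\dots\le Y_{2n}$ almost surely, and $\mathbb P(Y_k=Y_l)=A_{kl}$ for $k<l$. Let $M$ be the random antisymmetric matrix with
$$M_{kl}=\mathbf 1\{Y_k=Y_l\}=1-\operatorname{sgn}(Y_l-Y_k)\qquad(k<l).$$
It has the form required in Theorem 2, with $B_{kl}=\operatorname{sgn}(l-k)$ and $K(y,z)=-\operatorname{sgn}(z-y)$. Hence $\mathbb E\operatorname{Pf}M=\operatorname{Pf}A$. It remains to check that
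$$\operatorname{Pf}M=\prod_{i=1}^n\mathbf 1\{Y_{2i-1}=Y_{2i}\},\tag{3}$$
since the right side is the indicator that no $(a_i,b_i)$ contains a wall.

If $Y_1<Y_2$, the first row of $M$ is zero, so both sides of (3) vanish. If $Y_1=Y_2$, subtract the second row and column from the first. The first row becomes $(0,1,0,\dots,0)$, so $\operatorname{Pf}M=\operatorname{Pf}(M_{kl})_{k,l\ge3}$. Thus (3) follows by induction on $n$. ∎

Touching intervals ($b_i=a_{i+1}$), simultaneous collisions and atoms in the transition laws are all covered by the argument as written.

**Example.** For $n=2$, write $s_{kl}=\operatorname{sgn}(y_l-y_k)$. For $y_1\le y_2\le y_3\le y_4$, identities (2) and (3) read
$$\mathbf 1\{y_1=y_2,\ y_3=y_4\}=1-s_{12}+s_{13}-s_{14}-s_{23}+s_{24}-s_{34}+\big(s_{12}s_{34}-s_{13}s_{24}+s_{14}s_{23}\big).$$
Each $s_{kl}$ is alternating in its two variables, and the bracket is alternating in all four. So the mean of the right side may be computed with independent particles. Since $\mathbb Es_{kl}=1-A_{kl}$, the mean is $A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}$.

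## 4. Further consequences

This section is not needed for Theorem 1. It shows that several related formulas from [S1, TZ, GPTZ] are also instances of Theorem 2. We assume (O), take $x_1\le\dots\le x_{2n}$, and specify antisymmetric matrices by their entries above the diagonal.

Let $h(y,z)$ be bounded and measurable on $\{y\le z\}$, with $h(y,y)=1$. Then $h-1$ extends to an antisymmetric kernel. So for every constant antisymmetric matrix $D$, Theorem 2 gives
$$\mathbb E\operatorname{Pf}\big(D_{kl}+h(Y_k,Y_l)\big)_{k<l}=\operatorname{Pf}\big(D_{kl}+\mathbb E\,h(Y_k,Y_l)\big)_{k<l}.\tag{4}$$

**(a) Correlation functions of the walls.** Take $h(y,z)=\mathbf 1\{y=z\}$. Let $D(t)$ have entries $D_{2i-1,2i}=t_i$ and zeros elsewhere above the diagonal. In the two cases of the proof of (3), the first row is now $(0,t_1,0,\dots,0)$ or becomes $(0,t_1+1,0,\dots,0)$. Therefore
$$\mathbb E\prod_{i=1}^n\big(t_i+\mathbf 1\{Y_{2i-1}=Y_{2i}\}\big)=\operatorname{Pf}\big(D(t)+A\big).$$
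Setting every $t_i=-1$ and multiplying by $(-1)^n$ gives
$$\mathbb P\big(\text{every }(a_i,b_i)\text{ contains a wall}\big)=\operatorname{Pf}\big(D(1,\dots,1)-A\big).$$
On a lattice, with $a_i$ and $b_i$ neighbouring sites, this says that the walls form a Pfaffian point process.

**(b) General initial conditions.** Let $\sim$ be a measurable equivalence relation on $S$ whose classes are intervals. Take $h(y,z)=\mathbf 1\{y\sim z\}$ and $D=0$. The proof of (3) applies with the two cases $Y_1\not\sim Y_2$ and $Y_1\sim Y_2$. Hence
$$\mathbb P\big(Y_{2i-1}\sim Y_{2i}\text{ for all }i\big)=\operatorname{Pf}\big(\mathbb P(Y_k\sim Y_l)\big)_{k<l}.$$
On a lattice, fix a set $\eta$ of dual sites, and let $y\sim z$ mean that no point of $\eta$ lies between $y$ and $z$. For the backward particles of [S1, §7], this is the Pfaffian formula given there for the initial condition $\eta$.

**(c) Product moments of annihilating particles.** The clusters that contain an odd number of the $2n$ particles form the annihilating system started from $x_1,\dots,x_{2n}$. Let $g$ be bounded and measurable. Take $D=0$ and $h(y,z)=g(y)g(z)$ for $y<z$.

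If $Y_k=Y_{k+1}$, the row operation used for (3) deletes the indices $k$ and $k+1$ without changing the Pfaffian. Repeat this until the remaining positions are distinct. They are then the positions of the odd clusters. The Pfaffian that remains is the product of $g$ over these positions times $\operatorname{Pf}(1)_{k<l}$, and $\operatorname{Pf}(1)_{k<l}=1$ by the same row operation. So (4) becomes
$$\mathbb E\prod_{\text{odd clusters}}g(\text{position at time }T)=\operatorname{Pf}\big(\mathbb E\,h(Y_k,Y_l)\big)_{k<l}.$$
This is [TZ, Theorem 3], here for every skip-free process.

## 5. Two remarks on the hypotheses

**The strong Markov property of one particle suffices.** Suppose that first meeting times are stopping times. Suppose also that one particle is strong Markov, with transition operators $P_{t,T}$ jointly measurable in time and position. Realize the copies on a product space, and let $\tau$ be their first meeting time. When all paths but one are frozen, $\tau$ is a stopping time for the remaining path.

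Now take bounded measurable functions $\varphi_k$, and a bounded variable $H$ determined by the past up to $\tau$. Consider
$$\mathbb E\Big[H\prod_k\varphi_k(X_k);\ \tau\le T\Big].$$
By Fubini's theorem we may replace, one $k$ at a time, the factor $\varphi_k(X_k)$ by the value of $P_{\tau,T}\varphi_k$ at the position of the $k$-th copy at time $\tau$. This gives the conditional product law, which is all that the Lemma uses.

**Walls at endpoints.** On a lattice, walls lie strictly between sites, so "no wall in $(a,b)$" is unambiguous. On $\mathbb R$, a wall could lie exactly at $a$ or $b$. We count such a wall when it separates $a$ from $b$, which agrees with the identification of events in [S1, §2.1].

For Brownian motion this convention changes nothing. A fixed point $a$ is almost surely not a wall, because the particles from $a-\epsilon$ and $a+\epsilon$ meet with probability tending to $1$ as $\epsilon\to0$.

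For degenerate motions the convention is needed even when $n=1$. On $S=[0,1]$, let the particle at $0$ stay fixed while all others move right at unit speed and stop at $1$. At time $T=1$ the only wall is at $0$, yet the particles from $0$ and $1$ have not met.
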